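\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\def\R{\mathbb R}\def\N{\mathbb N}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\C{\mathbb C}
\def\TT{\mathcal T}\def\Trees{\mathcal{T}rees}
\def\MPT{\mathbf{MPT}}
\def\diffr{\mathrm{Diff}^{\,\omega}_\rho(\T^2,\mu)}
\def\eps{\epsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{A short proof of the anti-classification theorem\\ for real-analytic diffeomorphisms of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee and Kunde, building on work of Foreman, Rudolph and Weiss, proved that measure-isomorphism of ergodic real-analytic diffeomorphisms of the torus is a complete analytic relation. We give a short, self-contained proof of their theorem, including its statement on centralizers. A tree is encoded in an explicit action of a direct sum of circles, whose symmetries can be computed exactly. The Anosov--Katok method then produces one real-analytic diffeomorphism with the same symmetries. The proof needs no symbolic systems, no random choice of words and no analysis of joinings.
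\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{isomorphism problem}, which goes back to von Neumann \cite{vN}, asks for a way to decide whether two ergodic measure preserving transformations are isomorphic. There are two classical positive answers.
\begin{itemize}
\item In 1942 Halmos and von Neumann classified the ergodic transformations with discrete spectrum by their eigenvalues \cite{HvN}.
\item In 1970 Ornstein proved that Bernoulli shifts of equal entropy are isomorphic \cite{Or}.
\end{itemize}
In both cases isomorphism is a Borel condition on the pair of transformations. \emph{Anti-classification} results show that nothing similar holds in general.
\begin{itemize}
\item In 2001 Hjorth proved that isomorphism is not Borel if non-ergodic transformations are allowed. He also proved that ergodic transformations of rank-two generalized discrete spectrum cannot be classified by countable structures \cite{Hj}.
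\item In 2011 Foreman, Rudolph and Weiss proved that isomorphism of ergodic transformations is complete analytic \cite{FRW}.
\item Foreman and Weiss obtained the same conclusion for area preserving $C^\infty$ diffeomorphisms \cite{FW1,FW2,FW3}.
\end{itemize}
Banerjee and Kunde \cite{BK2} reached the real-analytic category. Their setting is the space $\diffr$ of area preserving diffeomorphisms of $\T^2$ which are homotopic to the identity and extend, together with their inverses, to a complex strip of width $\rho$ (see Section \ref{sec:diff}).

\begin{maintheorem}[Banerjee--Kunde]\label{thm:iso}
Let $\rho>0$. The pairs of isomorphic elements of $\diffr$ form a complete analytic set, which is therefore not Borel. The same holds for pairs of isomorphic ergodic elements.
\end{maintheorem}

The purpose of this article is to give a much shorter proof of this result, in the precise form of Theorem \ref{thm:main} below. We use no earlier anti-classification or realization theorem. In particular the argument also reproves the theorem of \cite{FRW} quoted above and, on $\T^2$, that of \cite{FW3}.

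\subsection{Statement of anti-classification results}

A subset $E$ of a complete metric space $M$ is \emph{analytic} if it is the projection of a closed subset of $M\times\N^\N$. This property passes to continuous preimages. An analytic set $E$ is \emph{complete analytic} if every analytic subset of a Polish space is the preimage of $E$ under a Borel map. Such a set is never Borel.

A \emph{tree} is a set of finite sequences of natural numbers that is closed under taking initial segments. An \emph{infinite branch} of a tree is an element of $\N^\N$ whose initial segments all lie in the tree. Let $\Trees\subset\{0,1\}^{\N^{<\N}}$ be the Polish space of trees of unbounded height.

\begin{fact}[see {\cite[Section 27.A]{Ke}}]\label{fact:trees}
The trees with an infinite branch form a complete analytic subset of $\Trees$. So do the trees with at least two infinite branches.
\end{fact}

The second statement follows from the first by joining two copies of a tree at a new root.

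We write $C(T)$ for the centralizer of $T$ in the group of all invertible measure preserving transformations. Closures in this group refer to the weak topology. The following is the main result of \cite{BK2}.

\begin{maintheorem}\label{thm:main}
Let $\rho>0$. There is a continuous map $F:\Trees\to\diffr$ such that, for each tree $\TT$, the diffeomorphism $T=F(\TT)$ is ergodic and
\begin{enumerate}
\item $T\cong T^{-1}$ if and only if $\TT$ has an infinite branch;
\item $C(T)\ne\overline{\{T^n:n\in\Z\}}$ if and only if $\TT$ has at least two infinite branches.
\end{enumerate}
\end{maintheorem}

In the group of measure preserving transformations, ergodicity is a Borel condition. Each of the conditions $S\cong T$, $T\cong T^{-1}$ and $C(T)\neq\overline{\{T^n\}}$ is analytic there, since it asserts the existence of a transformation satisfying a Borel condition. The space $\diffr$ maps continuously into that group. Hence Fact \ref{fact:trees} and Theorem \ref{thm:main} show that the last two conditions define complete analytic subsets of $\diffr$, and the map $\TT\mapsto(F(\TT),F(\TT)^{-1})$ gives Theorem \ref{thm:iso}. The same map shows that isomorphism is not Borel on $\bigcup_{\rho>0}\diffr$ with the direct limit topology.

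\subsection{Outline of the paper}

The proof in \cite{BK2} rests on five steps:
\begin{itemize}
\item the probabilistic construction of words and the analysis of joinings in \cite{FRW};
\item the functor from odometer-based systems to circular systems in \cite{FW2};
\item the treatment in \cite{FW3} of those isomorphisms of circular systems which the functor misses;
\item the symbolic representation of Anosov--Katok transformations in \cite{FW1};
\item the real-analytic approximation of permutations of rectangles in \cite{BK1}.
\end{itemize}
The later results on Kakutani equivalence \cite{GK}, on weakly mixing diffeomorphisms \cite{Ku} and on Cantor minimal systems \cite{DGKKK} also rest on inductive constructions of words.

We dispense with the first four steps and give a short proof of the fifth. The starting point is that ergodicity, the centralizer, and isomorphism with the inverse depend only on the group $\Gamma=\overline{\{T^n\}}$. So we construct $\Gamma$ first and $T$ afterwards.

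In Section \ref{sec:skew} we write down abelian groups $\Gamma$ of skew products whose symmetries are the solutions of a prescribed list of summability conditions. In Sections \ref{sec:approx} and \ref{sec:abc} the approximation by conjugation (AbC) method of Anosov and Katok \cite{AK} gives a topological generator with a real-analytic model. In Section \ref{sec:proof} we choose the conditions so that they describe a current running through a tree to infinity. This proves Theorem \ref{thm:main}. Section \ref{sec:circ}, which is not needed for that proof, recovers the realization of circular systems from \cite{BK2}.

Our examples are isomorphic to compact abelian group extensions of group rotations. Thus isomorphism is already non-Borel for ergodic distal systems of height two. They are not weakly mixing, and we do not recover the results of \cite{GK,Ku}.

Several ideas are borrowed. The plan of reducing trees to the condition $T\cong T^{-1}$ is from \cite{FRW}. Our currents are a circle-valued version of the inverse limits of groups of involutions used there, with the total current in the role of parity. The cohomological equation for isomorphisms of skew products goes back to Anzai \cite{An}, and sums of independent coboundaries are a classical source of cocycles. Two-step distal systems were used for anti-classification by Hjorth \cite{Hj}. The use of step shears and their entire approximations is the block-slide technique of \cite{Ba,BK1}, and Proposition \ref{prop:dense} is a variant of a result of \cite{BK1}. Our choice of generator follows the use of ever denser circles in a torus in \cite{AK} and the usual construction of monothetic groups (compare \cite{Ro}).

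\section{Preliminaries}

\subsection{Basics in ergodic theory}

For a standard non-atomic probability space $Z$, let $\MPT(Z)$ be the group of invertible measure preserving transformations, modulo null sets, with the weak topology. We use the following standard facts.
\begin{itemize}
\item $\MPT(Z)$ is a Polish group. If $Z$ is a compact metric space, weak convergence in $\MPT(Z)$ is convergence in measure.
\item A measure preserving Borel action of a torus defines a continuous homomorphism into $\MPT(Z)$.
\item If $Z$ is a rectangle, the maps that permute the cells of an $N\times N$ grid by translations, for varying $N$, are dense in $\MPT(Z)$. This is the weak approximation theorem \cite{Ha}.
\end{itemize}

Let $\T=\R/\Z$ and $e(s)=\exp(2\pi i s)$, and let $\|s\|$ be the distance from $s\in\T$ to $0$. For a countable set $J$, the compact group $\T^J$ carries Haar measure, and $\T^{(J)}$ is its dense subgroup of finitely supported elements. For $c\in\T^J$ we put
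\[
\|c\|_1=\sum_{j\in J}\|c_j\|\in[0,\infty].
\]

\subsection{Real-analytic diffeomorphisms on the torus}\label{sec:diff}

Let $\mu$ be Lebesgue measure on $\T^2$ and let $R_s(x,y)=(x+s,y)$. We fix a complete metric $d$ for the weak topology on $\MPT(\T^2)$, and we fix $\rho>0$.

Put $\Omega_\rho=\{z\in\C^2:|\mathrm{Im}\,z_1|,|\mathrm{Im}\,z_2|<\rho\}$. A $\mu$-preserving diffeomorphism belongs to $\diffr$ if both it and its inverse have lifts $z\mapsto z+f(z)$, where $f$ is $\Z^2$-periodic and extends to a bounded holomorphic map on $\Omega_\rho$. The distance $d_\rho(S,T)$ is the larger of the uniform distances on $\Omega_\rho$ between lifts of $S,T$ and between lifts of $S^{-1},T^{-1}$, each minimized over the choice of lifts. This metric is complete, and convergence in it implies weak convergence.\footnote{Since the strip is open, $d_\rho$ is not separable. All diffeomorphisms we construct are limits of entire ones with entire inverses. Such limits form a Polish subspace, and the theorems hold equally in that subspace.}

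For $q\ge1$ let $\mathcal E_q$ be the group generated by the \emph{shears}
\begin{equation}\label{eq:shears}
(x,y)\mapsto(x+a(y),y),\qquad (x,y)\mapsto(x,y+a(qx)),
\end{equation}
where $a$ ranges over the real trigonometric polynomials on $\T$. Then $\mathcal E_q\subset\mathcal E_1$, and the elements of $\mathcal E_q$ preserve $\mu$ and commute with $R_{1/q}$. Each $H\in\mathcal E_1$ lifts to a biholomorphism of $\C^2$ commuting with integer translations. Since $\overline{\Omega_\rho}/\Z^2$ is compact,
\begin{equation}\label{eq:cont}
\alpha\mapsto HR_\alpha H^{-1}\ \text{ is a continuous map }\R\to\diffr .
\end{equation}

\section{Skew products over an infinite torus}\label{sec:skew}

In this section $I$ is a countable set and $X=\T^I$.

\subsection{A cocycle that detects summability}

Define $u:\T\to\T$ by $u(s)=1/2$ if $\|s\|\le1/8$ and $u(s)=0$ otherwise. For $c\in\T^J$ with $\|c\|_1<\infty$ put
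\[
\varphi_c(z)=\sum_{j\in J}\big(u(z_j+c_j)-u(z_j)\big),\qquad z\in\T^J .
\]
The summands are independent, and the $j$-th is non-zero with probability $\min(2\|c_j\|,1/2)$. By the Borel--Cantelli lemma the sum is almost surely finite. Moreover
\begin{equation}\label{eq:size}
\mathrm{Prob}(\varphi_c\ne0)\le2\|c\|_1,\qquad
0\le\int e(\varphi_c)=\prod_j\max(1-4\|c_j\|,0)\le\exp(-4\|c\|_1).
\end{equation}
The following identities hold term by term:
\begin{equation}\label{eq:ident}
\varphi_{c+r}(z)=\varphi_c(z+r)+\varphi_r(z),\qquad
\varphi_{-c}(-z)=\varphi_c(z)=-\varphi_c(z).
\end{equation}

\begin{definition}
A map $\pi:X\to\T^J$ is \emph{admissible} if it is a continuous surjective homomorphism and $\pi(\T^{(I)})\subset\T^{(J)}$.
\end{definition}

An admissible map sends Haar measure to Haar measure, so the coordinates of $\pi x$ are independent and uniformly distributed.

\begin{lemma}\label{lem:cob}
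Let $\pi:X\to\T^J$ be admissible and let $a,c\in\T^J$. There is a measurable $f:X\to\T$ such that, for every $t\in\T^{(I)}$,
\begin{equation}\label{eq:cob}
f(x+t)-f(x)=\varphi_{\pi t}(\pi x-a+c)-\varphi_{\pi t}(\pi x-a)\quad\text{for a.e. }x,
\end{equation}
if and only if $\|c\|_1<\infty$. In that case the solutions are $f(x)=\varphi_c(\pi x-a)+\mathrm{const}$.
\end{lemma}

\begin{proof}
If $\|c\|_1<\infty$, these functions are solutions by \eqref{eq:ident}. The difference of two solutions is invariant under a dense group of translations, so it is constant.

Conversely, let $f$ be a solution. Put
\begin{gather*}
g_j(s)=e\big(u(s+c_j)-u(s)\big)\in\{\pm1\},\qquad
\psi_j(r)=\int_\T g_j(s+r)g_j(s)\,ds,\\
\psi(t)=\int_X e\big(f(x+t)-f(x)\big)\,dx .
\end{gather*}
The functions $\psi_j$ and $\psi$ are continuous and bounded by $1$, and $\psi(0)=1$. Let $t\in\T^{(I)}$, and write $r=\pi t$ and $z=\pi x-a$. Applying $e$ to the right side of \eqref{eq:cob} gives $\prod_j g_j(z_j+r_j)g_j(z_j)$. By independence, $\psi(t)=\prod_j\psi_j(r_j)$. So for every finite $E\subset J$,
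\[
|\psi(t)|\le\prod_{j\in E}|\psi_j((\pi t)_j)| .
\]
By continuity this inequality holds for all $t\in X$. We square it and integrate over $X$ to get
\begin{equation}\label{eq:prod}
0<\int_X|\psi|^2\le\prod_{j\in E}\int_\T|\psi_j|^2 .
\end{equation}
Since $g_j$ is real and has $L^2$-norm one, $|\hat g_j(m)|^2\le1/2$ for $m\ne0$. Also $\hat g_j(0)=\max(1-4\|c_j\|,0)$. Therefore
\[
\int_\T|\psi_j|^2=\sum_m|\hat g_j(m)|^4\le\max_m|\hat g_j(m)|^2\le1-\|c_j\|\le\exp(-\|c_j\|).
\]
Now \eqref{eq:prod} bounds $\sum_{j\in E}\|c_j\|$ independently of $E$.
\end{proof}

\subsection{The group $\Gamma$ and its symmetries}\label{sec:gamma}

Suppose we are given admissible maps $\pi_k:X\to\T^{J_k}$ and \emph{centers} $a_k\in\T^{J_k}$, for $k\in\N$. Put
\[
Y=\T^\N,\qquad G=\{b\in X:\|\pi_kb\|_1<\infty\text{ for all }k\}.
\]
For $(b,\eta)\in G\times Y$ define $S_{b,\eta}\in\MPT(X\times Y)$ by
\begin{equation}\label{eq:action}
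S_{b,\eta}(x,y)=\Big(x+b,\ \big(y_k+\eta_k+\varphi_{\pi_kb}(\pi_kx-a_k)\big)_{k\in\N}\Big).
\end{equation}
By \eqref{eq:ident}, $S$ is a homomorphism. On the subgroup $A=\T^{(I)}\times\T^{(\N)}$ all the sums are finite, so \eqref{eq:action} is an everywhere defined Borel action of $A$. Let $\Gamma$ be the closure of $S(A)$. It is an abelian group.

\begin{proposition}\label{prop:sym}
\leavevmode
\begin{enumerate}
\item Every $\Gamma$-invariant measurable function is constant.
\item The centralizer of $\Gamma$ is $S(G\times Y)$.
\item There is $\Phi\in\MPT(X\times Y)$ with $\Phi g\Phi^{-1}=g^{-1}$ for all $g\in\Gamma$ if and only if some $b\in X$ satisfies $\|\pi_kb-2a_k\|_1<\infty$ for all $k$.
\item Let $(b,\eta)\in G\times Y$. Then $S_{b,\eta}\in\Gamma$ if and only if there are $t_n\in\T^{(I)}$ such that $t_n\to b$ in $X$ and $\|\pi_k(b-t_n)\|_1\to0$ for each $k$.
\end{enumerate}
\end{proposition}

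\begin{proof}
(1) An invariant function is invariant under a dense group of translations in $y$, so it depends only on $x$. It is then invariant under a dense group of translations in $x$.

(2) and (3). Fix $\eps\in\{\pm1\}$. We find all $\Phi=(\Phi_1,\Phi_2)$ such that $\Phi g=g^\eps\Phi$ for all $g\in S(A)$, or equivalently for all $g\in\Gamma$. For such $\Phi$, the function $\Phi_1(x,y)-\eps x$ is invariant, hence constant. The function $\Phi_2(x,y)-\eps y$ is invariant under the maps $S_{0,\eta}$, hence depends only on $x$. Thus
\[
\Phi(x,y)=\big(\eps x+b,\ (\eps y_k+f_k(x))_k\big)
\]
with $b\in X$ and measurable $f_k:X\to\T$. Every map of this form lies in $\MPT(X\times Y)$ and satisfies the required relation for $g=S_{0,\eta}$. For $g=S_{t,0}$ the relation reads
\[
\eps\varphi_{\pi_kt}(\pi_kx-a_k)+f_k(x+t)=f_k(x)+\varphi_{\eps\pi_kt}(\eps\pi_kx+\pi_kb-a_k)\qquad(k\in\N).
\]
By the second identity in \eqref{eq:ident}, this is equation \eqref{eq:cob} for $f_k$, $\pi_k$, $a_k$ and
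\[
c=a_k+\eps(\pi_kb-a_k)=
\begin{cases}\pi_kb&\text{if }\eps=1,\\ 2a_k-\pi_kb&\text{if }\eps=-1.\end{cases}
\]
Lemma \ref{lem:cob} now gives both statements.

(4) We have $S_{b,\eta}\in\Gamma$ exactly when $S_{b-t_n,\eta-\eta_n}\to\mathrm{id}$ in measure for some $(t_n,\eta_n)\in A$. If this holds, then $t_n\to b$ and $|\int e(\varphi_{\pi_k(b-t_n)})|\to1$ for each $k$. The second estimate in \eqref{eq:size} then gives $\|\pi_k(b-t_n)\|_1\to0$. For the converse take any $\eta_n\to\eta$ in $\T^{(\N)}$ and use the first estimate in \eqref{eq:size}.
\end{proof}

\section{Approximating measure preserving transformations by real-analytic diffeomorphisms}\label{sec:approx}

\begin{proposition}\label{prop:dense}
For every $q\ge1$, the group $\mathcal E_q$ is weakly dense in $C(R_{1/q})$.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the weak closure of $\mathcal E_q$. It is a group. It contains the shears \eqref{eq:shears} for every step function $a$, because step functions are limits in measure of trigonometric polynomials.

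Put $D=[0,1/q)\times\T$. Identify $\T^2$ with $D\times\Z/q\Z$, so that $R_{1/q}$ adds $1$ to the second coordinate, and let $\MPT(D)$ act on the first coordinate.

\emph{Step 1: $\MPT(D)\subset\mathcal H$.} Let $N\ge2$. Divide $\T^2$ into equal rectangular cells $(i,j)\in\Z/qN\Z\times\Z/N\Z$, so that $D$ consists of the cells with $0\le i<N$. Fix $1\le i<N$ and any $j$. Let $P\in\mathcal H$ slide row $j$ one cell to the right. Let $Q\in\mathcal H$ slide the columns congruent to $i$ modulo $N$ one cell up.

The cycle $QPQ^{-1}$ is obtained from the cycle $P$ by replacing each cell $(i+mN,j)$ with $(i+mN,j+1)$. Hence $P^{-1}QPQ^{-1}$ is the product of the $3$-cycle
\[
(i-1,j)\mapsto(i,j+1)\mapsto(i,j)\mapsto(i-1,j)
\]
and its translates under $R_{1/q}$. In other words, it is this $3$-cycle regarded as an element of $\MPT(D)$.

As $i$ and $j$ vary, the supports of these $3$-cycles cover $D$, and any two of them are linked by a chain of overlapping supports. Such a family of $3$-cycles generates the alternating group. So $\mathcal H$ contains all even permutations of the $N\times N$ grid on $D$, for every $N\geq 2$. An arbitrary permutation of this grid is an even permutation of the $2N\times2N$ grid. The weak approximation theorem now gives $\MPT(D)\subset\mathcal H$.

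\emph{Step 2.} For measurable $E\subset D$ put $V_E(z,m)=(z,m+1_E(z))$. If $E$ is a horizontal strip, then $V_E$ is a step shear. Up to a null set, any $E$ is the image of such a strip under an element of $\MPT(D)$. By conjugation, $V_E\in\mathcal H$ for all $E$.

Finally, every element of $C(R_{1/q})$ has the form $(z,m)\mapsto(gz,m+\ell(z))$, with $g\in\MPT(D)$ and measurable $\ell:D\to\Z/q\Z$. It is therefore a product of $g$ and finitely many maps $V_E$.
\end{proof}

\section{Real-analytic AbC method}\label{sec:abc}

\subsection{Realization of abstract AbC schemes}

\begin{definition}
An \emph{AbC scheme} is a sequence $(K_n,\alpha_n)_{n\ge0}$, with $K_n\in\MPT(\T^2)$ and $\alpha_n=p_n/q_n$ in lowest terms, such that $K_0=\mathrm{id}$, $\alpha_0=0$, and $K_{n-1}^{-1}K_n$ commutes with $R_{1/q_{n-1}}$ for $n\ge1$. We write $T_n=K_nR_{\alpha_n}K_n^{-1}$.
\end{definition}

\begin{proposition}\label{prop:abc}
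There are numbers $\delta_n>0$, depending only on $\rho$, $K_0,\dots,K_n$ and $\alpha_0,\dots,\alpha_{n-1}$, with the following property. If an AbC scheme satisfies $|\alpha_n-\alpha_{n-1}|<\delta_n$ for all $n\ge1$, then $T_n$ converges weakly, and the limit is isomorphic to some $F\in\diffr$. The diffeomorphisms assigned to two such schemes that agree up to index $n$ have $d_\rho$-distance at most $2^{1-n}$.
\end{proposition}

\begin{proof}
We construct $H_n\in\mathcal E_1$, starting with $H_0=\mathrm{id}$, and put
\[
\Psi_n=H_nK_n^{-1},\qquad F_n=H_nR_{\alpha_n}H_n^{-1}=\Psi_nT_n\Psi_n^{-1}.
\]
The continuous map $h\mapsto H_{n-1}hK_n^{-1}$ sends $K_{n-1}^{-1}K_n$ to $\Psi_{n-1}$. By Proposition \ref{prop:dense} there is $h_n\in\mathcal E_{q_{n-1}}$ such that $H_n=H_{n-1}h_n$ satisfies $d(\Psi_n,\Psi_{n-1})<2^{-n}$.

Since $h_n$ commutes with $R_{\alpha_{n-1}}$, we have $H_nR_{\alpha_{n-1}}H_n^{-1}=F_{n-1}$. By \eqref{eq:cont} there is $\delta_n>0$ such that $|\alpha_n-\alpha_{n-1}|<\delta_n$ implies $d_\rho(F_n,F_{n-1})<2^{-n}$. We fix $h_n$ and $\delta_n$ once and for all as functions of the data listed in the statement.

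By completeness, $\Psi_n\to\Psi$ in $\MPT(\T^2)$ and $F_n\to F$ in $\diffr$. Hence $T_n\to\Psi^{-1}F\Psi$. The last claim follows from $d_\rho(F,F_n)\le2^{-n}$.
\end{proof}

\subsection{Realization of torus actions}

We regard $\T^{(\N)}$ as the increasing union of the tori $\T^n$. Fix a standard non-atomic probability space $Z$. Given a measure preserving Borel action $S$ of $\T^{(\N)}$ on $Z$, let $\Gamma(S)$ be the closure in $\MPT(\T\times Z)$ of the group of maps
\[
U_{s,t}(x,z)=(x+s,S_tz),\qquad s\in\T,\ t\in\T^{(\N)}.
\]

\begin{theorem}\label{thm:gen}
To each such action $S$ one can assign $T\in\Gamma(S)$ and $F_S\in\diffr$ so that
\[
\overline{\{T^j:j\in\Z\}}=\Gamma(S)\qquad\text{and}\qquad F_S\cong T,
\]
and so that $d_\rho(F_S,F_{S'})\le2^{1-n}$ whenever $S$ and $S'$ agree on $\T^n$.
\end{theorem}

\begin{proof}
Identify $Z$ with $\T$ by a fixed measure preserving Borel isomorphism. Let $\Gamma_n$ be the compact group $U(\T\times\T^n)$. We construct an AbC scheme with
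\[
K_n(x,z)=(x,S_{xv_n}z),\qquad v_n\in\Z^n,\quad v_0=0 .
\]
For these maps $K_nR_sK_n^{-1}=U_{s,sv_n}$, so $T_n\in\Gamma_n$.

Given $v_{n-1}$ and $\alpha_{n-1}$, put
\[
v_n=(v_{n-1},0)+q_{n-1}(M,M^2,\dots,M^n)
\]
for a large integer $M$. Then $K_{n-1}^{-1}K_n(x,z)=(x,S_{q_{n-1}x(M,\dots,M^n)}z)$ commutes with $R_{1/q_{n-1}}$. For each non-zero $(m_0,m)\in\Z\times\Z^n$, the expression $m_0+m\cdot v_n$ is a non-zero polynomial in $M$. By Weyl's criterion, the circles $\{(s,sv_n):s\in\T\}$ become equidistributed in $\T\times\T^n$ as $M\to\infty$. We fix $M$ so that $\{K_nR_sK_n^{-1}:s\in\T\}$ is $2^{-n}$-dense in $\Gamma_n$ for the metric $d$.

Next choose a rational $\alpha_n\ne\alpha_{n-1}$ so close to $\alpha_{n-1}$ that
\begin{enumerate}
\item[(a)] $|\alpha_n-\alpha_{n-1}|<\delta_n$ and $q_n>q_{n-1}$;
\item[(b)] $\{T_n^j:0\le j<q_n\}$ is $2^{1-n}$-dense in $\Gamma_n$;
\item[(c)] $d(T_n^j,T_{n-1}^j)<2^{-n}$ for $0\le j<q_{n-1}$.
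\end{enumerate}
This is possible because, as $\alpha_n\to\alpha_{n-1}$, we have $q_n\to\infty$ and $T_n\to K_nR_{\alpha_{n-1}}K_n^{-1}=T_{n-1}$. We always take the least suitable $M$ and the first suitable $\alpha_n$ in a fixed enumeration of the rationals. Then the scheme up to index $n$ depends only on the restriction of $S$ to $\T^n$.

Proposition \ref{prop:abc} gives $T=\lim T_n\in\Gamma(S)$, the diffeomorphism $F_S$, and the estimate for $d_\rho$. By (a) and (c), $d(T^j,T_n^j)\le2^{-n}$ for $0\le j<q_n$. By (b), every element of $\Gamma_n$ is then within $3\cdot2^{-n}$ of a power of $T$. The groups $\Gamma_n$ increase and their union is dense in $\Gamma(S)$, so the powers of $T$ are dense in $\Gamma(S)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Trees and currents}

Let $W$ be the set of finite binary words, including the empty word $\emptyset$. We write $|w|$ for the length of $w$, and $w\succeq v$ if $v$ is a prefix of $w$, possibly equal to $w$. We use the usual binary coding of a tree $\TT$:
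\[
B=\{0^{m_1}1\,0^{m_2}1\cdots0^{m_r}1\,0^m:\ (m_1,\dots,m_r)\in\TT,\ r\geq 0,\ m\ge0\}\subset W .
\]
The set $B$ is closed under taking prefixes. Call an infinite binary sequence a \emph{ray} if it contains infinitely many ones and all its prefixes lie in $B$. Rays correspond bijectively to infinite branches of $\TT$.

Let $I=\{*\}\cup W$ and $X=\T^I$. We think of $x_w$ as a current entering the vertex $w$, and consider the following countable family of maps on $X$:
\begin{align*}
\partial x&=(x_w-x_{w0}-x_{w1})_{w\in W}&&\text{(the loss at each vertex)},\\
\Lambda x&=\Big(\sum\nolimits_{|w|=n}x_w\Big)_{n\in\N}&&\text{(the total current at each level)},\\
\pi_\TT x&=(x_w)_{w\in W\setminus B}&&\text{(the current outside $B$)},\\
\pi_vx&=(x_{v0^n})_{n\in\N},\quad v\in W&&\text{(the current along $v000\dots$)}.
\end{align*}
They are continuous homomorphisms and preserve finiteness of support. To solve $\partial x=c$, put $x_\emptyset=0$, $x_{w1}=0$ and $x_{w0}=x_w-c_w$ recursively. The other maps are clearly onto. So all of them are admissible.

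If $\|\partial b\|_1<\infty$, we define the current that reaches infinity through $v\in W$ by
\begin{equation}\label{eq:beta}
\beta_v=b_v-\sum_{w\succeq v}(\partial b)_w=\lim_{n\to\infty}\sum_{w\succeq v,\ |w|=n}b_w .
\end{equation}
The second equality holds because the sum over $w\succeq v$ with $|w|<n$ telescopes. In particular $\beta_\emptyset=\lim_n(\Lambda b)_n$.

\begin{lemma}\label{lem:tree}
Suppose that $\|\partial b\|_1$, $\|\pi_\TT b\|_1$ and all $\|\pi_vb\|_1$ are finite.
\begin{enumerate}
\item If $\beta_\emptyset\ne0$, then there is a ray.
\item If $\beta_\emptyset=0$ but $\beta\ne0$, then there are two distinct rays.
\end{enumerate}
\end{lemma}

\begin{proof}
The second formula in \eqref{eq:beta} shows that $\beta_v=\beta_{v0}+\beta_{v1}$. It also shows that $\beta_v=0$ for $v\notin B$, since no extension of such a $v$ lies in $B$ and $\|\pi_\TT b\|_1<\infty$. The first formula shows that $\beta_w-b_w\to0$ as $|w|\to\infty$. As $\|\pi_vb\|_1<\infty$, we get $\beta_{v0^n}\to0$ for every $v$.

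Suppose $\beta_v\ne0$. Then $(\beta_{v0^n})_{n\geq 0}$ is not constant, so $\beta_{v0^n1}=\beta_{v0^n}-\beta_{v0^{n+1}}\ne0$ for some $n$. In particular $v0^n1\in B$. Repeating this step extends $v$ to a ray. The case $v=\emptyset$ is (1).

For (2), take a shortest word on which $\beta$ is non-zero, and let $v$ be its parent. Then $\beta_v=0$, so $\beta_{v0}=-\beta_{v1}\ne0$. Hence both $v0$ and $v1$ extend to rays.
\end{proof}

\subsection{The continuous function $F$}

We apply Section \ref{sec:gamma} to the maps $\partial$, $\Lambda$, $\pi_\TT$ and $\pi_v$ ($v\in W$), listed in a fixed order. The center for $\Lambda$ is $(1/4,1/4,\dots)$, and all other centers are $0$. This gives groups $G$ and $\Gamma$ depending on $\TT$.

None of the maps involves $x_*$. So the action \eqref{eq:action} of $A$ is the product of the rotation action on $x_*$ with an action $S^\TT$ of $\T^{(W)}\times\T^{(\N)}$ on $Z=\T^W\times Y$. We identify $\T^{(W)}\times\T^{(\N)}$ with $\T^{(\N)}$ by a fixed enumeration of the coordinates. Then $\Gamma=\Gamma(S^\TT)$, and we use Theorem \ref{thm:gen} to define
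\[
F(\TT)=F_{S^\TT}.
\]
The tree enters $S^\TT$ only through the sum $\sum_{w\in W\setminus B}(u(x_w+t_w)-u(x_w))$. Hence the restriction of $S^\TT$ to $\T^n$ is determined by the membership in $\TT$ of a fixed finite list of sequences. By the estimate in Theorem \ref{thm:gen}, $F$ is continuous.

\subsection{$F$ is a reduction}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The diffeomorphism $F(\TT)$ is isomorphic to a transformation $T$ whose powers are dense in $\Gamma$. It suffices to prove the assertions for $T$. By Proposition \ref{prop:sym}(1) and (2), $T$ is ergodic and $C(T)=S(G\times Y)$. Also $\Phi T\Phi^{-1}=T^{-1}$ holds if and only if $\Phi g\Phi^{-1}=g^{-1}$ for all $g\in\Gamma$. By Proposition \ref{prop:sym}(3), $T\cong T^{-1}$ if and only if there is $b\in X$ such that
\begin{equation}\label{eq:rev}
\|\partial b\|_1,\quad\|\Lambda b-(\tfrac12,\tfrac12,\dots)\|_1,\quad\|\pi_\TT b\|_1,\quad\|\pi_vb\|_1\ \ (v\in W)\quad\text{are all finite.}
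\end{equation}

For a ray $\xi$, let $b^\xi\in X$ equal $1/2$ on the prefixes of $\xi$ and $0$ elsewhere. Then $\partial b^\xi=0$, $\Lambda b^\xi=(\frac12,\frac12,\dots)$ and $\pi_\TT b^\xi=0$. Each $\pi_vb^\xi$ has finite support, because $\xi$ contains infinitely many ones.

\emph{Part 1.} If $\xi$ is a ray, then $b^\xi$ satisfies \eqref{eq:rev}. Conversely, if $b$ satisfies \eqref{eq:rev}, then $\beta_\emptyset=1/2$, and Lemma \ref{lem:tree}(1) gives a ray.

\emph{Part 2.} Suppose $\xi\ne\xi'$ are rays. Then $b=b^\xi-b^{\xi'}$ lies in $G$, $\partial b=0$, and $b_v=1/2$ for some $v\in W$. Every finitely supported $t$ satisfies $t_v=\sum_{w\succeq v}(\partial t)_w$, by \eqref{eq:beta}. Hence
\[
\|t_v\|\le\|\partial t\|_1=\|\partial(b-t)\|_1 .
\]
So no sequence $t_n\in\T^{(I)}$ satisfies both $t_n\to b$ and $\|\partial(b-t_n)\|_1\to0$. By Proposition \ref{prop:sym}(4), $S_{b,0}\in C(T)\setminus\Gamma$.

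Now suppose there is at most one ray, and let $b\in G$. Then $\beta_\emptyset=\lim_n(\Lambda b)_n=0$, so $\beta=0$ by Lemma \ref{lem:tree}(2). This means that
\begin{equation}\label{eq:tail}
b_v=\sum_{w\succeq v}(\partial b)_w\qquad\text{for all }v\in W .
\end{equation}
Let $t_n$ agree with $b$ at $*$ and on words of length at most $n$, and vanish elsewhere. Then $t_n\to b$. If $\pi$ is one of $\Lambda,\pi_\TT,\pi_v$, then $\|\pi(b-t_n)\|_1$ is a tail of the convergent series $\|\pi b\|_1$, so it tends to $0$. For $\partial$ we use \eqref{eq:tail}:
\[
\|\partial(b-t_n)\|_1=\sum_{|w|=n}\|b_{w0}+b_{w1}\|+\sum_{|w|>n}\|(\partial b)_w\|\le2\sum_{|w|>n}\|(\partial b)_w\|\longrightarrow0 .
\]
By Proposition \ref{prop:sym}(4), $S_{b,\eta}\in\Gamma$ for every $\eta\in Y$. Hence $C(T)=\Gamma=\overline{\{T^n:n\in\Z\}}$.
\end{proof}

\section{A further application: uniform circular systems}\label{sec:circ}

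Circular systems played no part above, but their real-analytic realization in \cite{BK2} is of independent interest. It follows from Proposition \ref{prop:abc} and a condensed form of the computation of names in \cite{FW1}.

Given integers $k_n,l_n\ge3$, put $q_0=1$, $\alpha_0=0$, and
\[
q_{n+1}=k_nl_nq_n^2,\qquad \alpha_{n+1}=\alpha_n+1/q_{n+1}=p_{n+1}/q_{n+1}.
\]
These fractions are in lowest terms. Let $\mathcal W_0$ be a finite alphabet and let $\mathtt b,\mathtt e$ be two further letters. At stage $n$, let $j_i\in[0,q_n)$ solve $p_nj_i\equiv i\pmod{q_n}$, and let $\mathcal W_{n+1}$ consist of the words
\begin{equation}\label{eq:circ}
w'=\prod_{i=0}^{q_n-1}\prod_{j=0}^{k_n-1}\mathtt b^{\,q_n-j_i}\,w_j^{\,l_n-1}\,\mathtt e^{\,j_i},\qquad(w_0,\dots,w_{k_n-1})\in P_{n+1}.
\end{equation}
Here $P_{n+1}\subset\mathcal W_n^{k_n}$ is assumed to be \emph{uniquely readable}: no member occurs in a concatenation of two members except as the first or second half. We also assume that $s_n=|\mathcal W_n|\to\infty$, that $s_n$ divides $k_n$ and $s_{n+1}$, and that each $w\in\mathcal W_n$ occurs $k_n/s_n$ times in each member of $P_{n+1}$.

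The \emph{uniform circular system} $\mathbb K$ is the subshift of sequences all of whose finite subwords occur in words of $\bigcup_n\mathcal W_n$. We use two basic facts from \cite[Section 4]{FW1}. If $l_n$ grows fast enough, then each $\mathcal W_n$ is uniquely readable, and $\mathbb K$ has exactly one non-atomic shift-invariant probability measure $\nu$.

\begin{theorem}[Banerjee--Kunde]
Suppose each $l_n$ is large enough in terms of $\rho$, $(k_i)_{i\le n}$, $(l_i)_{i<n}$ and $(s_i)_{i\le n+1}$. Then the shift on $(\mathbb K,\nu)$ is isomorphic to an element of $\diffr$.
\end{theorem}

\begin{proof}
Label the intervals $[i/s_n,(i+1)/s_n)$ as $I_w$, $w\in\mathcal W_n$, and put
\[
Q_n(w,m)=\big(m\alpha_n+[0,1/q_n)\big)\times I_w,\qquad0\le m<q_n .
\]
Write $k,l,q$ for $k_n,l_n,q_n$. By uniformity there is a map $L_{n+1}\in C(R_{1/q})$ which permutes the cells of the $kq\times s_{n+1}$ grid by translations and sends $[\frac j{kq},\frac{j+1}{kq})\times I_{w'}$ into $Q_n(w_j,0)$, for all $j<k$ and $w'$ as in \eqref{eq:circ}. With $K_n=L_1\cdots L_n$ we obtain an AbC scheme in which $K_n$ permutes the rectangles $Q_n(w,m)$.

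The parameters listed in the statement leave finitely many possibilities for $K_1,\dots,K_{n+1}$. So we may assume $1/q_{n+1}<\delta_{n+1}$ and $\sum1/l_n<\infty$. By Proposition \ref{prop:abc}, it remains to identify $T=\lim T_n$ with the shift.

Say that $z$ has \emph{$n$-address} $(w,m)$ if $z\in K_nQ_n(w,m)$. For $m'=(ik+j)lq+r$, with $0\le i<q$, $0\le j<k$ and $0\le r<lq$, we have
\[
m'\alpha_{n+1}\equiv(r+j_i)\alpha_n+\frac j{kq}+\frac r{q_{n+1}}\pmod1 .
\]
Hence $L_{n+1}Q_{n+1}(w',m')\subset Q_n(w_j,(r+j_i)\bmod q)$. Comparison with \eqref{eq:circ} gives the following rule. If position $m'$ of $w'$ is position $m$ in a displayed copy of $w_j$, then a point with $(n+1)$-address $(w',m')$ has $n$-address $(w_j,m)$.

Let $(w^{(n)},m_n)$ be the $n$-address of $z$. Outside a set of measure $3/l_n$, position $m_{n+1}$ lies in a displayed copy of a word $w_j$ that is neither first nor last in its block $w_j^{l-1}$. For almost every $z$ this holds for all large $n$. The words $w^{(n)}$, placed on $[-m_n,q_n-m_n)$, then extend one another on both sides and define a point $\iota(z)\in\mathbb K$.

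For large $n$, the point $T_nz$ lies in the rectangle with $n$-address $(w^{(n)},m_n+1)$, and by the rule these rectangles are nested. For almost every $z$, a subsequence of $T_nz$ converges to $Tz$, and $Tz$ lies on no grid line. So $Tz$ has these addresses, and $\iota$ intertwines $T$ with the shift.

For large $n$, the copy of $w^{(n)}$ covering the origin in $\iota(z)$ is flanked by two more copies. By unique readability, no other occurrence of a word of $\mathcal W_n$ covers the origin. Thus $\iota(z)$ determines the $n$-address of $z$ for all large $n$, and hence determines $z$. So $\iota$ is injective on a set of full measure. The invariant measure $\iota_*\mu$ is therefore non-atomic and equals $\nu$.
\end{proof}

\begin{thebibliography}{DGKKK}
\bibitem[AK]{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.
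\bibitem[An]{An} H. Anzai, \emph{Ergodic skew product transformations on the torus}, Osaka Math. J. 3 (1951), 83--99.
\bibitem[Ba]{Ba} S. Banerjee, \emph{Non-standard real-analytic realizations of some rotations of the circle}, Ergodic Theory Dynam. Systems 37 (2017); arXiv:1501.01531.
\bibitem[BK1]{BK1} S. Banerjee and P. Kunde, \emph{Real-analytic AbC constructions on the torus}, Ergodic Theory Dynam. Systems 39 (2019), 2643--2688.
\bibitem[BK2]{BK2} S. Banerjee and P. Kunde, \emph{Real-analytic realization of uniform circular systems and some applications}, J. Anal. Math. 148 (2022); arXiv:1705.05079.
\bibitem[DGKKK]{DGKKK} K. Deka, F. Garc\'ia-Ramos, K. Kasprzak, P. Kunde and D. Kwietniak, \emph{The conjugacy and flip conjugacy problem for Cantor minimal systems}, arXiv:2609.14656.
\bibitem[FRW]{FRW} M. Foreman, D. J. Rudolph and B. Weiss, \emph{The conjugacy problem in ergodic theory}, Ann. of Math. 173 (2011), 1529--1586.
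\bibitem[FW1]{FW1} M. Foreman and B. Weiss, \emph{A symbolic representation of Anosov--Katok systems}, J. Anal. Math. 137 (2019); arXiv:1508.00627.
\bibitem[FW2]{FW2} M. Foreman and B. Weiss, \emph{From odometers to circular systems: a global structure theorem}, J. Mod. Dyn. 15 (2019).
\bibitem[FW3]{FW3} M. Foreman and B. Weiss, \emph{Measure preserving diffeomorphisms of the torus are unclassifiable}, J. Eur. Math. Soc. 24 (2022); arXiv:1705.04414.
\bibitem[GK]{GK} M. Gerber and P. Kunde, \emph{Non-classifiability of ergodic flows up to time change}, Invent. Math. 239 (2025).
\bibitem[Ha]{Ha} P. R. Halmos, \emph{Lectures on Ergodic Theory}, Chelsea, New York, 1960.
\bibitem[HvN]{HvN} P. R. Halmos and J. von Neumann, \emph{Operator methods in classical mechanics, II}, Ann. of Math. 43 (1942), 332--350.
\bibitem[Hj]{Hj} G. Hjorth, \emph{On invariants for measure preserving transformations}, Fund. Math. 169 (2001), 51--84.
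\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem[Ku]{Ku} P. Kunde, \emph{Anti-classification results for weakly mixing diffeomorphisms}, Math. Ann. (2024); arXiv:2303.12900.
\bibitem[vN]{vN} J. von Neumann, \emph{Zur Operatorenmethode in der klassischen Mechanik}, Ann. of Math. 33 (1932), 587--642.
\bibitem[Or]{Or} D. Ornstein, \emph{Bernoulli shifts with the same entropy are isomorphic}, Adv. Math. 4 (1970), 337--352.
\bibitem[Ro]{Ro} S. Rolewicz, \emph{Some remarks on monothetic groups}, Colloq. Math. 13 (1964), 27--28.
\end{thebibliography}

\end{document}
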